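\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem*{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\unf}[1]{\|#1\|_{\mathrm{unf}}}
\newcommand{\tT}{\tilde T}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\tr}{tr}

\title{Decomposing Overcomplete 3rd Order Tensors using a Single Sum-of-Squares Certificate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random 3rd order tensor over $\R^n$ with up to $n^{3/2}/\polylog n$ components can be decomposed efficiently. Ge and Ma proved this with quasi-polynomial running time, and Ma, Shi and Steurer with polynomial running time. We give a short, self-contained proof that achieves polynomial time and tolerates a small constant amount of noise.

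We solve one semidefinite program, whose unknown is a 12th order tensor with a bounded unfolding and a sum-of-squares lower bound. Evaluating that bound at any component shows that the tensor contains the component. Random contractions of this one tensor therefore reveal the whole decomposition. The proof uses no pseudo-distributions, no decoupling, and no induction over the components already found.
\end{abstract}

\section{Introduction}

To decompose a symmetric tensor $T\in\R^{n\times n\times n}$ is to write it as a short sum $\sum_{i=1}^m a_i^{\otimes 3}$. Such decompositions are often unique, which makes them useful for learning latent variable models \cite{AGHKT14}. Finding the shortest one is hard in general \cite{Has90}. For linearly independent components, Jennrich's algorithm \cite{Har70} succeeds by contracting $T$ with random vectors and diagonalizing. It does not apply in the overcomplete case $m>n$.

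Random components allow much larger $m$. Ge and Ma \cite{GM15} used the sum-of-squares (SoS) hierarchy to handle $m\le n^{3/2}/\polylog n$ in time $n^{O(\log n)}$. Ma, Shi and Steurer \cite{MSS16} reduced the time to a polynomial; see also the survey \cite{RSS18}. Spectral algorithms reached rank about $n^{4/3}$ in \cite{HSSS16} and about $n^{3/2}$ in \cite{DdLST22}. Kivva and Potechin \cite{KP20} recover random asymmetric components exactly from a relaxation of the nuclear norm. Recently Jha, Mazzali and Xu \cite{JMX26} went beyond $n^{3/2}$ in subexponential time, building on the algorithm of \cite{GM15}.

Much of the work in \cite{GM15,MSS16,DdLST22} goes into rounding, and into making sure that no component is missed. In \cite{GM15}, a pseudo-distribution of logarithmic degree is shown to be correlated with \emph{some} component. The sampling theorem of Barak, Kelner and Steurer \cite{BKS15} extracts it, and the relaxation is solved again with constraints that exclude it. In \cite{MSS16} the degree is constant, but entropy-like spectral constraints are added and Jennrich's algorithm has to be analyzed on pseudo-moments. In \cite{DdLST22} a tensor network yields \emph{most} of the components, which are refined by power iteration and subtracted before the next round.

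This paper avoids these steps by asking the semidefinite program for a polynomial inequality instead of a pseudo-distribution. An inequality holds at every point of the sphere, so it gives the same guarantee for all components at once.

\subsection{Our Results}

We use the model of \cite{GM15}. A sample from $\mathcal D_{m,n}$ is a tensor
$$T=\sum_{i=1}^m a_i^{\otimes 3}$$
whose components $a_i$ are independent and uniform in $\{\pm1/\sqrt n\}^n$. We measure noise by $\unf{\cdot}$, the spectral norm of the $n\times n^2$ unfolding.

\begin{definition}[$\epsilon$-close]
A list of $m$ vectors is $\epsilon$-close to $\{a_i\}$ if it can be ordered as $\hat a_1,\dots,\hat a_m$ with $\|\hat a_i-a_i\|\le\epsilon$ for all $i$.
\end{definition}

\begin{theorem}\label{thm:main}
There is a randomized polynomial time algorithm with the following guarantee. Let $m\le n^{3/2}/\log^2 n$ and $T\sim\mathcal D_{m,n}$. With probability $1-n^{-\omega(1)}$ over $T$, on every input $\tT$ with $\unf{\tT-T}\le10^{-6}$, the algorithm returns a list that is $0.1$-close to $\{a_i\}$, except with probability $me^{-n}$ over its own randomness.
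\end{theorem}

This contains the main theorem of Ge and Ma \cite[Theorem 1.1]{GM15}, as well as its version with noise $1/(10\log n)$ \cite[Theorem 5.1]{GM15}. Polynomial time and constant noise were already obtained in \cite{MSS16}, for components on the sphere; our contribution is the proof. Its only outside tools are convex optimization and the three standard tail bounds in Appendix~\ref{app:conc}. The exponent in the running time is very large, and we make no attempt to compete with \cite{DdLST22} in speed.

The same inequalities give the other result of \cite{GM15} in a few lines.

\begin{theorem}\label{thm:inj}
Let $m\le n^{3/2}/\log^2 n$ and $T\sim\mathcal D_{m,n}$. With probability $1-n^{-\omega(1)}$, a polynomial time algorithm certifies that $\max_{\|x\|=1}\inner{T,x^{\otimes3}}\le1+o(1)$.
\end{theorem}

Several ingredients are borrowed, although we reprove them. The matrix $M$ of Definition~\ref{def:good}, the use of random signs to bound it, and the passage from third to fourth to sixth powers are due to \cite{GM15}. An inequality similar in shape to \eqref{eq:six} is used for 4th order tensors in \cite{JMX26}. Lifting to a higher order and then taking a Gaussian contraction, controlled by an unfolding norm, is due to \cite{MSS16} and was developed in \cite{SS17,HSS19,DdLST22}. Our last step is one round of the power iteration studied in \cite{AGJ14}. Bounding a quadratic random matrix by two linear estimates is a familiar device; see \cite{BLNvH25} for a general theory. The aim of serving all planted solutions with one convex program also appears in list-decodable regression \cite{KKK19,RY20}.

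What we believe to be new is Algorithm~\ref{alg:lift}, together with the fact that each of its solutions exposes every component. We also dispense with two results that \cite{GM15} imports: the $2\to4$ norm bound of \cite{BBH12} and the decoupling theorem of \cite{PMS95}.

\paragraph{Organization} Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:idea} explains the idea. Section~\ref{sec:lift} constructs the 12th order tensor, and Section~\ref{sec:alg} reads the components from it.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notations} We write $\|\cdot\|$ for the Euclidean norm of a vector or the spectral norm of a matrix, and $\|\cdot\|_F$ for the Frobenius norm. The symbol $\otimes$ denotes both tensor and Kronecker products. Logarithms are natural, and high probability means $1-n^{-\omega(1)}$.

\paragraph{Tensors} As in \cite{GM15}, all tensors are symmetric. Let $Y$ be a 3rd order tensor over $\R^N$, let $U$ be its $N\times N^2$ unfolding, and put $\unf Y=\|U\|$. We write $Y(g,g)$ for the vector $U(g\otimes g)$, and $Y(g)$ for the symmetric matrix with entries $\sum_r g_rY_{r,s,t}$. The entries of $Y(g)$ are those of $U^\top g$, and $\sum_sY(f_s)^2=UU^\top$ for every orthonormal basis $\{f_s\}$ of $\R^N$. Hence
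\begin{equation}\label{eq:unf}
\|Y(g)\|_F\le\unf Y\|g\|\qquad\text{and}\qquad\Big\|\sum_sY(f_s)^2\Big\|=\unf Y^2 .
\end{equation}
From now on $N=n^4$. We regard a 12th order tensor over $\R^n$ as a 3rd order tensor over $\R^N$ by grouping its indices in fours.

\paragraph{Sum-of-Squares Proofs} Between matrices, $\preceq$ is the positive semidefinite order. Between polynomials in $x\in\R^n$ it has the following meaning.

\begin{definition}[SoS inequality]
We write $p\preceq q$ if $q-p$ agrees on the unit sphere with a sum of squares of polynomials of degree at most $6$.
\end{definition}

These inequalities can be added, chained, and scaled by nonnegative numbers, and they imply $p(x)\le q(x)$ for all unit $x$. We will often use that a positive semidefinite quadratic form is a sum of squares. Optimizing over the coefficients of a polynomial subject to an SoS inequality is a semidefinite program \cite{Par00}.

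\section{Relating Tensor Decompositions and Unfolding Norm}\label{sec:idea}

The vectors $b_i=a_i^{\otimes4}\in\R^N$ are nearly orthonormal, so the tensor $Y^*=\sum_ib_i^{\otimes3}=\sum_ia_i^{\otimes12}$ would be easy to decompose. We do not need $Y^*$ itself, because of the following consequence of \eqref{eq:unf}.

\begin{observation}
For every 3rd order tensor $Y$ and every unit vector $b$,
\begin{equation}\label{eq:obs}
\|Y(b)-bb^\top\|_F^2=\|Y(b)\|_F^2-2\inner{Y,b^{\otimes3}}+1\le\unf Y^2-2\inner{Y,b^{\otimes3}}+1 .
\end{equation}
\end{observation}

So suppose that $\unf Y$ is at most about $1$, and that $\inner{Y,a_i^{\otimes12}}$ is at least about $1$ for every $i$. Then $Y(b_i)\approx b_ib_i^\top$ for every $i$. A Gaussian vector $g$ is unusually well aligned with $b_i$ with inverse polynomial probability, and then the top singular vector of $Y(g)$ is likely to be near $\pm b_i$.

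The second requirement on $Y$ mentions the unknown components. We enforce it by demanding $\inner{Y,x^{\otimes12}}\succeq q(x)$ for a known polynomial $q$ that is about $1$ at each of them. Up to small corrections, $q(x)=5\|T(x,x)\|^2-4$ will do. The tensor $Y^*$ enters only to show that this demand can be met.

\section{Certifying a Lifted Tensor}\label{sec:lift}

Fix a parameter $0<\delta\le10^{-6}$. From the input $\tT$ we form the polynomials
$$F(x)=\|\tT(x,x)\|^2,\qquad q(x)=5(1-2\delta)F(x)-4-10\delta .$$

\begin{algorithm}[ht]
\caption{Lifting to Order 12}\label{alg:lift}
\begin{algorithmic}
\REQUIRE A 3rd order tensor $\tT$ and the parameter $\delta$.
\STATE Over 12th order tensors $Y$, solve the following program up to additive error $\delta$:
$$\text{minimize}\quad\unf Y\qquad\text{subject to}\quad\inner{Y,x^{\otimes12}}\succeq q(x).$$
\RETURN $Y$.
\end{algorithmic}
\end{algorithm}

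This is a semidefinite program of polynomial size; Appendix~\ref{app:sdp} records the routine details of solving it. Its analysis needs only the following property of the components. Write $P_i=a_ia_i^\top$.

\begin{definition}[$\delta$-good]\label{def:good}
Unit vectors $a_1,\dots,a_m$ are $\delta$-good if
\begin{enumerate}
\item[(i)] $|\inner{a_i,a_j}|\le\mu$ for $i\ne j$ and $\|\sum_iP_i\|\le\kappa$, for some $\mu\ge0$ and $\kappa\ge1$ with $\mu\kappa\le\delta$;
\item[(ii)] the matrix $M=\sum_{i\ne j}\inner{a_i,a_j}\,P_i\otimes P_j$ satisfies $\|M\|\le\delta$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:lift}
Let $T=\sum_ia_i^{\otimes3}$ have $\delta$-good components, and let $\unf{\tT-T}\le\delta$. Then Algorithm~\ref{alg:lift} returns a tensor $Y$ with
$$\unf Y\le1+2\delta\qquad\text{and}\qquad\|Y(b_i)-b_ib_i^\top\|_F\le10\sqrt\delta\quad\text{for every }i.$$
\end{theorem}

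We first check that random components are good.

\begin{lemma}\label{lem:random}
If $m\le n^{3/2}/\log^2n$, then with high probability the components of $T\sim\mathcal D_{m,n}$ are $\delta_n$-good, where $\delta_n=O(\log^{-1/5}n)$.
\end{lemma}

\begin{proof}
Let $L=\log^{3/5}n$, so that $\poly(n)\,e^{-L^2/8}=n^{-\omega(1)}$. By Azuma's inequality (Theorem~\ref{thm:azuma} with $d=1$) and Theorem~\ref{thm:signs}, the two bounds in (i) hold with high probability for $\mu=L/\sqrt n$ and $\kappa=O(1+m/n)$. We show that $\|M\|\le2L^2\mu\kappa$ with high probability. The lemma then follows with $\delta_n=2L^2\mu\kappa$.

Fix vectors $a_i$ satisfying the two bounds, and replace each $a_i$ by $\sigma_ia_i$, where the $\sigma_i$ are independent uniform signs. This preserves the distribution of the components, the two bounds, and the matrices $P_i$. Sorting the terms of $M$ by their larger index gives
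$$M=\sum_i\sigma_i\,P_i\otimes B_i+\sum_i\sigma_i\,B_i\otimes P_i,\qquad B_i=\sum_{j<i}\sigma_j\inner{a_i,a_j}P_j .$$
The two sums have equal norms, since they differ by a swap of tensor factors.

The squares of the terms of $B_i$ add up to at most $\mu^2\kappa I$. By Theorem~\ref{thm:azuma}, with high probability $\|B_i\|\le\beta:=L\mu\sqrt\kappa$ for all $i$. Let $B_i'=B_i$ if $\|B_i\|\le\beta$, and $B_i'=0$ otherwise. As $B_i'$ depends only on $\sigma_1,\dots,\sigma_{i-1}$, the matrices $\sigma_iP_i\otimes B_i'$ are martingale differences. Their squares are at most $\beta^2P_i\otimes I$, and these bounds add up to at most $\beta^2\kappa I$. By Theorem~\ref{thm:azuma} again, with high probability $\|\sum_i\sigma_iP_i\otimes B_i'\|\le L\beta\sqrt\kappa=L^2\mu\kappa$. Finally, with high probability $B_i'=B_i$ for all $i$.
\end{proof}

From here on we assume the hypotheses of Theorem~\ref{thm:lift}. Define the following functions of $x$:
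$$y_i=\inner{a_i,x},\qquad S_k=\sum_iy_i^k,\qquad u=\sum_iy_i^3a_i .$$
Note that $T(x,x)=\sum_iy_i^2a_i$ and $\inner{u,x}=S_4$. By (i), the quadratic form $\kappa\|x\|^2-S_2$ is positive semidefinite, and for every unit $x$ and every $i$,
\begin{equation}\label{eq:row}
\sum_{j\ne i}|\inner{a_i,a_j}|\,y_j^2\le\mu\kappa\le\delta .
\end{equation}

\begin{lemma}\label{lem:est}
The following estimates hold.
\begin{enumerate}
\item[(a)] $F\preceq(1+\delta)(S_4+2\delta)$.
\item[(b)] $\|u\|^2\preceq S_6+\delta S_4$.
\item[(c)] $\inner{\tT(x,x),a_i}\ge y_i^2-2\delta$ for every unit $x$ and every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\tT(x,x)=p+e$ with $p=T(x,x)$. The noise bound gives $\|e\|^2\preceq\delta^2$.

(a) By (ii), $\|p\|^2=S_4+\inner{x\otimes x,M(x\otimes x)}\preceq S_4+\delta$. Therefore
$$F=(1+\delta)\|p\|^2+(1+\delta^{-1})\|e\|^2-\|\delta^{1/2}p-\delta^{-1/2}e\|^2\preceq(1+\delta)(S_4+2\delta).$$

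(b) For $|\theta|\le\mu$, the form $\frac\mu2(r^2+s^2)-\theta rs$ is positive semidefinite. Taking $\theta=\inner{a_i,a_j}$, $r=y_i^2y_j$ and $s=y_iy_j^2$, we get
$$\|u\|^2-S_6=\sum_{i\ne j}\inner{a_i,a_j}y_i^3y_j^3\preceq\mu\sum_{i\ne j}y_i^4y_j^2\preceq\mu S_4S_2\preceq\mu\kappa S_4\preceq\delta S_4 .$$

(c) We have $\inner{p,a_i}\ge y_i^2-\delta$ by \eqref{eq:row}, and $\|e\|\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
\emph{The tensor $Y^*$ is feasible.} We must show that $S_{12}\succeq q$. Expanding $\|u-x\|^2\succeq0$ and using Lemma~\ref{lem:est}(b) gives
\begin{equation}\label{eq:six}
S_6\succeq(2-\delta)S_4-1 .
\end{equation}
The polynomial $t^{12}-4t^6+3t^4=t^4(1-t^2)^2(t^4+2t^2+3)$ is a sum of squares. Summing it over $t=y_1,\dots,y_m$ gives $S_{12}\succeq4S_6-3S_4$. Lemma~\ref{lem:est}(a) implies $S_4\succeq(1-\delta)F-2\delta$. Since $S_4$ and $F$ are sums of squares,
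$$S_{12}\succeq(5-4\delta)S_4-4\succeq5(1-\delta)\big((1-\delta)F-2\delta\big)-4\succeq q .$$

\emph{The tensor $Y^*$ has small norm.} Its unfolding is $A_4A_8^\top$, where $A_k$ has columns $a_i^{\otimes k}$. The Gram matrix $A_k^\top A_k$ has entries $\inner{a_i,a_j}^k$. For $k\ge3$ its absolute row sums are at most $1+\delta$, by \eqref{eq:row} with $x=a_i$. Hence $\|A_k\|^2\le1+\delta$ and $\unf{Y^*}\le1+\delta$. The output therefore has $\unf Y\le1+2\delta$.

\emph{The output contains every component.} Lemma~\ref{lem:est}(c) gives $F(a_i)\ge(1-2\delta)^2$. Evaluating the constraint at $x=a_i$, we obtain
$$\inner{Y,b_i^{\otimes3}}\ge q(a_i)\ge5(1-2\delta)^3-4-10\delta\ge1-40\delta .$$
By \eqref{eq:obs}, $\|Y(b_i)-b_ib_i^\top\|_F^2\le(1+2\delta)^2-2(1-40\delta)+1\le100\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inj}]
Take $\tT=T$ and compute the least $\lambda$ with $F\preceq\lambda$. For any tensor $T$ and unit $x$ we have $\inner{T,x^{\otimes3}}\le\|T(x,x)\|\le\sqrt\lambda$. For random $T$, Lemma~\ref{lem:random} lets us take $\delta=o(1)$. On the sphere $S_4-S_6=\sum_iy_i^4\|x-y_ia_i\|^2$, so \eqref{eq:six} gives $(1-\delta)S_4\preceq1$. Now Lemma~\ref{lem:est}(a) gives $\lambda\le1+O(\delta)$.
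\end{proof}

\section{Polynomial Time Algorithm for Tensor Decomposition}\label{sec:alg}

Algorithm~\ref{alg:main} computes $Y$ once and then runs independent trials on it. Theorem~\ref{thm:main} will follow from a statement in which the components are no longer random.

\begin{theorem}\label{thm:det}
Let $0<\delta\le10^{-6}$, let $T=\sum_{i=1}^ma_i^{\otimes3}$ have $\delta$-good components, and let $\unf{\tT-T}\le\delta$. Algorithm~\ref{alg:main} runs in time $n^{O(1/\delta)}$, and with probability at least $1-me^{-n}$ its output is $70\sqrt\delta$-close to $\{a_i\}$.
\end{theorem}

\begin{algorithm}[ht]
\caption{Decomposition from One Lifted Tensor}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE A 3rd order tensor $\tT$ and the parameter $\delta$.
\STATE Compute $Y$ with Algorithm~\ref{alg:lift}, and start an empty list $\mathcal L$.
\FOR{$\lceil2n(4N)^{1/\delta}\rceil$ independent trials}
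\STATE Draw a standard Gaussian $g\in\R^N$, and let $w$ be a top left singular vector of $Y(g)$.
\STATE Reshape $w$ into an $n\times n^3$ matrix, and let $c$ be a top left singular vector of that matrix.
\STATE Set $v=\tT(c,c)$, and \emph{accept} $v$ if $\|v\|\ge1-2400\delta$.
\STATE If $v$ is accepted and no member of $\mathcal L$ is within distance $1$ of it, add $v$ to $\mathcal L$.
\ENDFOR
\RETURN $\mathcal L$.
\end{algorithmic}
\end{algorithm}

We need to know that each component turns up in some trial, and that nothing else is accepted. The first part uses a standard perturbation bound, whose proof we include.

\begin{lemma}\label{lem:svd}
Let $p,p'$ be unit vectors and suppose $\|B-p'p^\top\|\le\tau\le1/4$. Then every top left singular vector $w$ of $B$ is within $2\tau$ of $p'$ or of $-p'$.
\end{lemma}

\begin{proof}
For some unit $z$ we have $\|B\|\,w=Bz=\inner{p,z}p'+(B-p'p^\top)z$. Since $\|B\|\ge3/4$, the part of $w$ orthogonal to $p'$ has length at most $4\tau/3$. The distance from $w$ to the nearer of $\pm p'$ is at most $\sqrt2$ times this length.
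\end{proof}

\begin{lemma}\label{lem:hit}
For each $i$, a trial yields $\inner{c,a_i}^2\ge1-2304\delta$ with probability at least $\frac12(4N)^{-1/\delta}$.
\end{lemma}

\begin{proof}
Write $g=\gamma b_i+h$, where $\gamma$ is a standard Gaussian and $h$ is an independent standard Gaussian vector in $b_i^\perp$. Expanding $h$ in an orthonormal basis of $b_i^\perp$ writes $Y(h)$ as a Gaussian matrix series. By \eqref{eq:unf}, the squares of its coefficients add up to at most $(1+2\delta)^2I\preceq2I$. Theorem~\ref{thm:gauss} gives $\|Y(h)\|\le2\sqrt{\log(4N)}$ with probability at least $1/2$.

Independently, $\gamma\ge t:=\sqrt{\log(4N)/\delta}$ with probability at least $(2\pi)^{-1/2}e^{-(t+1)^2/2}$. As $t\ge3$, this is at least $e^{-t^2}=(4N)^{-1/\delta}$. When both events occur, Theorem~\ref{thm:lift} gives
$$\|Y(g)/\gamma-b_ib_i^\top\|\le\|Y(b_i)-b_ib_i^\top\|+\|Y(h)\|/\gamma\le12\sqrt\delta .$$
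By Lemma~\ref{lem:svd}, $w$ is within $24\sqrt\delta$ of $\pm a_i^{\otimes4}$. After reshaping, it is within $24\sqrt\delta$ of $\pm a_i(a_i^{\otimes3})^\top$ in Frobenius norm, hence in spectral norm. By Lemma~\ref{lem:svd} again, $c$ is within $48\sqrt\delta$ of $\pm a_i$, and so $1-\inner{c,a_i}^2\le48^2\delta=2304\delta$.
\end{proof}

The map $c\mapsto\tT(c,c)$ both removes the sign ambiguity and exposes bad candidates.

\begin{lemma}\label{lem:test}
Every accepted vector $v$ is within $70\sqrt\delta$ of some component.
\end{lemma}

\begin{proof}
Evaluate the functions of Section~\ref{sec:lift} at $x=c$, and choose $j$ to maximize $y_j^2$. By Lemma~\ref{lem:est}(b),
$$S_4^2=\inner{u,c}^2\le\|u\|^2\le S_6+\delta S_4\le(y_j^2+\delta)S_4 ,$$
so $S_4\le y_j^2+\delta$. Part (a) of that lemma gives $\|v\|^2\le(1+\delta)(y_j^2+3\delta)\le y_j^2+5\delta$. Part (c) then gives $\inner{v,a_j}\ge\|v\|^2-7\delta$. Since $v$ is accepted,
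$$\|v-a_j\|^2\le1-\|v\|^2+14\delta\le4814\delta\le(70\sqrt\delta)^2 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Consider the balls of radius $70\sqrt\delta\le0.07$ around the components. Their centers are more than $1.4$ apart, because $|\inner{a_i,a_j}|\le\delta$. By Lemma~\ref{lem:test}, every accepted vector lies in one of these balls. Thus $\mathcal L$ consists of exactly one vector from each ball that contains an accepted vector.

Fix $i$. Except with probability $e^{-n}$, the event of Lemma~\ref{lem:hit} occurs in some trial. In that trial Lemma~\ref{lem:est}(c) gives $\|v\|\ge\inner{v,a_i}\ge1-2306\delta$, so $v$ is accepted. It lies in the ball around $a_i$, since points of the other balls have inner product at most $\delta+0.07$ with $a_i$. A union bound over $i$ proves correctness. There are $n^{O(1/\delta)}$ trials, and each takes polynomial time.
\end{proof}

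\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\delta=10^{-6}$. By Lemma~\ref{lem:random} the components are $\delta$-good with high probability. Theorem~\ref{thm:det} then gives error at most $0.07$ in polynomial time.
\end{proof}

\section{Conclusion}

We have shown that one semidefinite program, followed by independent random contractions, decomposes a random 3rd order tensor of rank up to $n^{3/2}/\log^2n$. The distribution of the components is used only in Lemma~\ref{lem:random}, and only through incoherence, a spectral norm bound, and invariance under independent sign changes. The proof therefore applies equally to uniformly random unit vectors.

Searching for a tensor together with its certificate may also shorten other SoS analyses in which many planted solutions must all be recovered.

\begin{thebibliography}{BLNvH25}

\bibitem[AGH+14]{AGHKT14}
A.~Anandkumar, R.~Ge, D.~Hsu, S.~M. Kakade, and M.~Telgarsky.
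Tensor decompositions for learning latent variable models.
\emph{Journal of Machine Learning Research}, 15:2773--2832, 2014.

\bibitem[AGJ14]{AGJ14}
A.~Anandkumar, R.~Ge, and M.~Janzamin.
Guaranteed non-orthogonal tensor decomposition via alternating rank-1 updates.
arXiv:1402.5180, 2014.

\bibitem[BBH+12]{BBH12}
B.~Barak, F.~Brand\~ao, A.~Harrow, J.~Kelner, D.~Steurer, and Y.~Zhou.
Hypercontractivity, sum-of-squares proofs, and their applications.
In \emph{STOC}, 2012.

\bibitem[BKS15]{BKS15}
B.~Barak, J.~Kelner, and D.~Steurer.
Dictionary learning and tensor decomposition via the sum-of-squares method.
In \emph{STOC}, 2015.

\bibitem[BLNvH25]{BLNvH25}
A.~S. Bandeira, K.~Lucca, P.~Nizi\'c-Nikolac, and R.~van Handel.
Matrix chaos inequalities and chaos of combinatorial type.
In \emph{STOC}, 2025.

\bibitem[DdL+22]{DdLST22}
J.~Ding, T.~d'Orsi, C.-H. Liu, D.~Steurer, and S.~Tiegel.
Fast algorithm for overcomplete order-3 tensor decomposition.
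In \emph{COLT}, 2022. arXiv:2202.06442.

\bibitem[GLS88]{GLS88}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
\emph{Geometric Algorithms and Combinatorial Optimization}.
Springer, 1988.

\bibitem[GM15]{GM15}
R.~Ge and T.~Ma.
Decomposing overcomplete 3rd order tensors using sum-of-squares algorithms.
In \emph{APPROX/RANDOM}, 2015. arXiv:1504.05287.

\bibitem[Har70]{Har70}
R.~A. Harshman.
Foundations of the PARAFAC procedure.
\emph{UCLA Working Papers in Phonetics}, 16:1--84, 1970.

\bibitem[H{\aa}s90]{Has90}
J.~H{\aa}stad.
Tensor rank is NP-complete.
\emph{Journal of Algorithms}, 11(4):644--654, 1990.

\bibitem[HSS19]{HSS19}
S.~B. Hopkins, T.~Schramm, and J.~Shi.
A robust spectral algorithm for overcomplete tensor decomposition.
In \emph{COLT}, 2019.

\bibitem[HSSS16]{HSSS16}
S.~B. Hopkins, T.~Schramm, J.~Shi, and D.~Steurer.
Fast spectral algorithms from sum-of-squares proofs: tensor decomposition and planted sparse vectors.
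In \emph{STOC}, 2016.

\bibitem[JMX26]{JMX26}
A.~V. Jha, D.~Mazzali, and J.~Xu.
Tensor decomposition beyond the spectral threshold.
arXiv:2612.07768, 2026.

\bibitem[KKK19]{KKK19}
S.~Karmalkar, A.~Klivans, and P.~Kothari.
List-decodable linear regression.
In \emph{NeurIPS}, 2019.

\bibitem[KP20]{KP20}
B.~Kivva and A.~Potechin.
Exact nuclear norm, completion and decomposition for random overcomplete tensors via degree-4 SOS.
arXiv:2011.09416, 2020.

\bibitem[MSS16]{MSS16}
T.~Ma, J.~Shi, and D.~Steurer.
Polynomial-time tensor decompositions with sum-of-squares.
In \emph{FOCS}, 2016. arXiv:1610.01980.

\bibitem[Par00]{Par00}
P.~A. Parrilo.
\emph{Structured Semidefinite Programs and Semialgebraic Geometry Methods in Robustness and Optimization}.
PhD thesis, Caltech, 2000.

\bibitem[PMS95]{PMS95}
V.~H. de~la Pe\~na and S.~J. Montgomery-Smith.
Decoupling inequalities for the tail probabilities of multivariate U-statistics.
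\emph{Annals of Probability}, 23(2):806--816, 1995.

\bibitem[RSS18]{RSS18}
P.~Raghavendra, T.~Schramm, and D.~Steurer.
High-dimensional estimation via sum-of-squares proofs.
arXiv:1807.11419, 2018.

\bibitem[RY20]{RY20}
P.~Raghavendra and M.~Yau.
List decodable learning via sum of squares.
In \emph{SODA}, 2020.

\bibitem[SS17]{SS17}
T.~Schramm and D.~Steurer.
Fast and robust tensor decomposition with applications to dictionary learning.
In \emph{COLT}, 2017.

\bibitem[Tro12]{Tro12}
J.~A. Tropp.
User-friendly tail bounds for sums of random matrices.
\emph{Foundations of Computational Mathematics}, 12(4):389--434, 2012.

\bibitem[Ver18]{Ver18}
R.~Vershynin.
\emph{High-Dimensional Probability}.
Cambridge University Press, 2018.

\end{thebibliography}

\appendix

\section{Omitted Details in Section~\ref{sec:lift}}\label{app:sdp}

We explain why Algorithm~\ref{alg:lift} runs in polynomial time. Suppose an even polynomial equals $\sum h^2$ on the sphere, with each $\deg h\le6$. Averaging over $\pm x$ lets us take each $h$ to be even or odd. Multiplying terms by powers of $\|x\|^2=\sum_sx_s^2$ then turns the sum into a sum of squares of forms of degree $6$. So the constraint of the program is equivalent to the polynomial identity
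$$\inner{Y,x^{\otimes12}}=5(1-2\delta)F(x)\|x\|^8-(4+10\delta)\|x\|^{12}+\inner{x^{\otimes6},Qx^{\otimes6}}$$
for some positive semidefinite operator $Q$ on symmetric 6th order tensors. This makes $Y$ an affine function of $Q$, and the objective a convex function of $Q$.

The search can be confined to a bounded set. For a standard Gaussian $z\in\R^n$ and a symmetric tensor $H$, the top Hermite component shows that $\E\inner{H,z^{\otimes6}}^2\ge\|H\|_F^2$. Hence the operator $Q$ belonging to $Y^*$ satisfies
$$\tr Q\le\E\inner{z^{\otimes6},Qz^{\otimes6}}\le(\unf{Y^*}+4+10\delta)\,\E\|z\|^{12}\le Cn^6$$
for an absolute constant $C$. The ellipsoid method \cite{GLS88} minimizes the objective over $\{Q\succeq0:\tr Q\le Cn^6\}$, up to additive error $\delta$, in time $\poly(n,\log(1/\delta))$. This gives a feasible $Y$ with $\unf Y\le\unf{Y^*}+\delta$, which is all that the proof uses. As is customary, we treat Gaussian sampling and singular value decompositions as exact.

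\section{Matrix Concentrations}\label{app:conc}

These are the three published tail bounds used above.

\begin{theorem}[Matrix Azuma, {\cite[Theorem 7.1]{Tro12}}]\label{thm:azuma}
Let $X_1,\dots,X_r$ be a martingale difference sequence of symmetric $d\times d$ matrices. Suppose $X_k^2\preceq V_k$ almost surely, where the $V_k$ are fixed matrices with $\sum_kV_k\preceq\nu^2I$ and $\nu>0$. Then for all $L\ge0$,
$$\Pr\Big[\Big\|\sum_kX_k\Big\|\ge L\nu\Big]\le2d\,e^{-L^2/8}.$$
\end{theorem}

\begin{theorem}[Matrix Gaussian series, {\cite[Theorem 4.1]{Tro12}}]\label{thm:gauss}
Let $C_1,\dots,C_r$ be fixed symmetric $d\times d$ matrices with $\sum_kC_k^2\preceq\nu^2I$ and $\nu>0$, and let $g_1,\dots,g_r$ be independent standard Gaussians. Then for all $L\ge0$,
$$\Pr\Big[\Big\|\sum_kg_kC_k\Big\|\ge L\nu\Big]\le2d\,e^{-L^2/2}.$$
\end{theorem}

\begin{theorem}[Special case of {\cite[Theorem 4.4.5]{Ver18}}]\label{thm:signs}
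An $n\times m$ matrix of independent uniform signs has spectral norm at most $C(\sqrt m+\sqrt n)$ with probability at least $1-2e^{-n}$, where $C$ is an absolute constant.
\end{theorem}

\end{document}
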